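\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem*{QUE}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\FA}{\mathrm{OCA}+\mathrm{MA}_{\aleph_1}}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\id}{id}

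\title{Coronas of connected spaces and of primitive algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Farah by showing that the existence of a homeomorphism
between the \v Cech--Stone remainders of two connected, locally compact, Polish
spaces can be independent from ZFC. Both spaces can be trees, or one of them can
be any prescribed infinite, connected, locally finite graph. The proof uses a
transfer principle for reduced products which also shows that, under the
Continuum Hypothesis, the Higson corona of the half-line is homeomorphic to its
\v Cech--Stone remainder. In addition, under this hypothesis every homeomorphism
of remainders lifts to an isomorphism between coronas of primitive
\cstar-algebras. This gives two primitive AF algebras for which isomorphism of
the coronas is independent from ZFC.
\end{abstract}

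\maketitle

How much of a space can be recovered from its \v Cech--Stone remainder
$X^*=\beta X\setminus X$?\footnote{The letters $X$ and $Y$ are reserved for
non-compact, locally compact, Polish spaces. A \emph{graph} is an infinite,
connected, locally finite, one-dimensional simplicial complex, and
$\bbH=[0,\infty)$.} The answer depends on the axioms of set theory. By
Parovi\v cenko's theorem \cite{Par}, the Continuum Hypothesis (CH) implies that
all zero-dimensional $X$ have the same remainder. At the other extreme, Vignati
\cite{Vig:Rigidity} proved that under the Open Colouring Axiom and Martin's
Axiom ($\FA$) the remainder determines $X$ outside a compact set. Thus ZFC does
not decide whether $\bbN^*$ is homeomorphic to $(\bbN\times 2^\bbN)^*$.

Further pairs of this sort, commutative or not, were found by Farah and Shelah
\cite{FaSh} and by Ghasemi \cite{Gha} (see the survey \cite{FGVV}). These
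examples are infinite direct sums. Their coronas are reduced products, and CH
turns elementary equivalence of reduced products into isomorphism. For connected
spaces CH is known to produce many \emph{auto}homeomorphisms of the remainder,
for instance when $X$ is a manifold \cite{Vig:Manifolds}. Dow and Hart
\cite{DoHa} used it to show that remainders of many linearly ordered,
nonmetrizable, spaces are homeomorphic to $\bbH^*$. The following was asked by
Farah in \cite{Fa:Gelfand}.

\begin{QUE}
Are there connected, non-compact, locally compact, Polish spaces $X$ and $Y$
such that the statement `$X^*$ is homeomorphic to $Y^*$' is independent from
ZFC?
\end{QUE}

The answer is positive, and the examples can be drawn in the plane. For a
sequence $u=(u(n))_{n\geq 1}$ of positive integers, let $T_u$ be the tree
obtained from $\bbH$ by attaching $u(n)$ arcs at the point $n$, each by one of
its endpoints.

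\begin{thm}\label{T.trees}
Suppose that $u$ and $v$ are sequences of positive integers tending to infinity.
\begin{enumerate}
\item CH implies that $T_u^*$ and $T_v^*$ are homeomorphic.
\item $\FA$ implies that $T_u^*$ and $T_v^*$ are homeomorphic if and only if
there is $c\in\bbZ$ such that $u(n)=v(n+c)$ for all large $n$.
\end{enumerate}
\end{thm}

Both hypotheses are consistent relative to ZFC, and $u(n)=n$, $v(n)=2n$ answers
the question. In fact we obtain continuum many trees whose remainders all
coincide in one model and are all different in another. The phenomenon is not
caused by the growing degrees. It occurs for every graph, and in particular for
$\bbH$ and $\bbR$.

\begin{thm}\label{T.graphs}
For every graph $G$ there is a connected, locally compact, Polish space $X$ such
that CH implies $X^*\cong G^*$ and $\FA$ implies $X^*\not\cong G^*$.
\end{thm}

The method is borrowed from Farah's comparison of reduced powers and ultrapowers
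\cite{Fa:Between}. There, a reduced power $B^\infty$ is analyzed together with
its quotient map onto $B^\cU$. The theory of this composite structure is
computed one coordinate at a time, and saturation and CH then provide an
isomorphism that respects the map. We cut a connected space into compact pieces,
and the role of the quotient map is played by the evaluations at the points
where the pieces are attached. An arbitrary isomorphism between the reduced
products of the pieces moves $\cP(\bbN)/\Fin$, and it has no reason to respect
the way in which the pieces are put together. We construct one that preserves,
modulo finite, the set of coordinates at which each formula holds, and such an
isomorphism survives every gluing.

A second ingredient of \cite{Fa:Between} is that the small structure
$C(2^\bbN,B)$ is elementary in $B^\infty$, because a witness to a formula can be
rebuilt from finitely many representatives of the relevant types. The same
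device shows that slowly oscillating functions are, for first-order purposes, as
good as arbitrary continuous ones. We write $\nu G$ for the Higson corona (see
\S\ref{S.Higson}).

\begin{thm}\label{T.Higson}
Suppose that CH holds and $G$ is a graph with a path metric in which the lengths
of the edges tend to infinity. Then $\nu G\cong G^*$. In particular, for the
Euclidean metric we have $\nu\bbH\cong\bbH^*$ and $\nu\bbR\cong\bbR^*$.
\end{thm}

This is a one-dimensional counterpart to Protasov's theorem \cite{Pro} that,
under CH, Higson coronas of unbounded separable ultrametric spaces are
homeomorphic to $\bbN^*$. That $\nu\bbH$, like $\bbH^*$, is an indecomposable
continuum was proved in \cite{IwTo}.

Among \cstar-algebras there is a stronger way to rule out a decomposition into
summands, and that is to require a faithful irreducible representation.
Represent $C_0(X)$ faithfully by diagonal operators of infinite multiplicity on
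a separable Hilbert space, and let $A_X=\cK+C_0(X)$, where $\cK$ is the algebra
of compact operators (see \S\ref{S.Cstar}). This algebra is separable,
non-unital, and primitive. Its corona is $Q(A_X)=M(A_X)/A_X$.

\begin{thm}\label{T.primitive}
If $Q(A_X)\cong Q(A_Y)$ then $X^*\cong Y^*$, and CH implies the converse. In
particular, there are separable, non-unital, primitive AF algebras $A$ and $B$
such that the statement $Q(A)\cong Q(B)$ is independent from ZFC.
\end{thm}

In \S\ref{S.Prelim} we fix the terminology and state the rigidity theorem that
we use. Two finite combinatorial facts about the theories of stars and intervals
are proved in \S\ref{S.Theories}, and the transfer principle in
\S\ref{S.Transfer}. Theorems~\ref{T.trees}, \ref{T.graphs}, and \ref{T.Higson}
are deduced in \S\ref{S.Proofs}. Theorem~\ref{T.primitive} is proved in
\S\ref{S.Cstar}, and \S\ref{S.Concluding} records what is left open. Like
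\cite{DoHa}, we work with lattices of closed sets instead of algebras of
functions, so that only classical model theory is needed.

\section{Preliminaries}\label{S.Prelim}

`Almost all' means `all but finitely many', and $\subseteq^*$ is inclusion
modulo a finite set.

\subsection{Remainders and bases}
A \emph{base} of a compact Hausdorff space is a family of closed sets such that
every closed set is an intersection of its members. The following is a form of
Wallman's duality \cite{Wal}.

\begin{lemma}\label{L.Wallman}
Let $(F_i)_{i\in I}$ and $(F'_i)_{i\in I}$ be bases of nonempty compact
Hausdorff spaces $C$ and $C'$. Suppose that for every finite $s\subseteq I$ we
have $\bigcap_{i\in s}F_i=\emptyset$ if and only if
$\bigcap_{i\in s}F'_i=\emptyset$. Then $C\cong C'$.
\end{lemma}

\begin{proof}
Call a subset of $I$ centered if the corresponding sets have the finite
intersection property. By the assumption, this means the same for both bases.
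For $x\in C$ let $I_x=\{i: x\in F_i\}$. By compactness each centered set is
included in some $I_x$, and $I_x\subseteq I_y$ implies $x=y$. Hence
$x\mapsto I_x$ is a bijection onto the family of maximal centered sets, and the
same is true of $C'$. The resulting bijection from $C$ to $C'$ sends $F_i$ onto
$F'_i$.
\end{proof}

For closed $F\subseteq X$ let $F^*$ be the intersection of $X^*$ with the
closure of $F$ in $\beta X$. Since $X$ is normal, $(F\cap F')^*=F^*\cap F'^*$.
Also, $F^*=\emptyset$ if and only if $F$ is compact.

The nonexistence of homeomorphisms will always come from the following result of
Vignati \cite{Vig:Rigidity}.\footnote{It was proved from a formally stronger
variant of OCA, which Moore \cite{Moo} showed to be equivalent to OCA.}

\begin{theorem}\label{T.Vignati}
Assume $\FA$. If $X^*\cong Y^*$, then there is a homeomorphism
$h\colon X_0\to Y_0$ between closed subspaces of $X$ and $Y$ whose complements
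have compact closures. \qed
\end{theorem}

Such an $h$ is proper. Therefore, outside a compact subset of $X$, it is a
homeomorphism onto an open subset of $Y$, and likewise for $h^{-1}$.

\subsection{Pieces}
Fix $r\geq1$. A \emph{piece} is a compact metrizable space $Z$ with distinct
\emph{marked points} $z_1,\dots,z_r$ and a base $\calL$ that is closed under
finite unions and intersections and contains $\emptyset$, $Z$, and each
$\{z_i\}$. By compactness, for disjoint closed sets $F,F'\subseteq Z$ some
member of $\calL$ includes $F$ and misses $F'$. We consider $\calL$ as a
structure in the language with $\cup$, $\cap$, and constants for $\emptyset$,
$Z$, and the sets $\{z_i\}$.

We write $(\calL,\bar a)\equiv_0(\calL',\bar b)$ if the finite tuples $\bar a$
and $\bar b$ satisfy the same equations. We write
$(\calL,\bar a)\equiv_{k+1}(\calL',\bar b)$ if for every $c\in\calL$ there is
$d\in\calL'$ with $(\calL,\bar a,c)\equiv_k(\calL',\bar b,d)$, and vice versa.
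These are the usual Ehrenfeucht--Fra\"\i ss\'e relations (see
\cite[Chapter~3]{Hod}). They get finer as $k$ grows, and they are preserved by
passing to subtuples. Finitely generated distributive lattices are finite, so
for tuples of a fixed length $\equiv_k$ has finitely many classes, each defined
by a formula. In particular, elementary equivalence implies $\equiv_k$ for all
$k$. Note that $\equiv_0$ already records which marked points belong to each
entry of a tuple.

Our basic piece is $[0,1]$ with the marked points $0$ and $1$. The
\emph{cells of level $j$} are the intervals $[i2^{-j},(i+1)2^{-j}]$, and
$\cD_j$ is the finite lattice of all unions of such cells and their endpoints.
The base of $[0,1]$ is $\cD=\bigcup_j\cD_j$.

\subsection{Frames}\label{S.Frames}
A \emph{frame} is a locally compact Polish space $W$ with a sequence of
$r$-tuples $(w_{n,1},\dots,w_{n,r})$ of distinct points, such that each compact
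subset of $W$ meets only finitely many of these tuples. Given pieces
$(Z_n,\calL_n)$, let $W[Z_n]$ be the space obtained from
$W\sqcup\bigsqcup_nZ_n$ by identifying the $i$-th marked point of $Z_n$ with
$w_{n,i}$. The quotient map is perfect, so $W[Z_n]$ is locally compact and
Polish. A closed set $F\subseteq W[Z_n]$ is compact if and only if $F\cap W$ is
compact and $F\cap Z_n=\emptyset$ for almost all $n$.

For example, a graph $G$ is of the form $W[Z_n]$, where $W$ is its set of
vertices, $r=2$, and the pieces are its edges, each identified with $[0,1]$.

\section{Theories of stars and intervals}\label{S.Theories}

Both lemmas in this section are instances of the composition method of Feferman
and Vaught \cite{FeVa} and Shelah \cite{She}.

Let $S_m$ be the union of $m$ copies of $[0,1]$, called \emph{arms}, with their
points $0$ identified. The resulting centre is the only marked point. The base
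$\calL(S_m)$ consists of the sets whose trace on each arm belongs to $\cD$.

\begin{lemma}\label{L.stars}
For every $k$ there is $N$ such that $\calL(S_m)\equiv_k\calL(S_{m'})$ whenever
$m,m'\geq N$.
\end{lemma}

\begin{proof}
Say that two numbers are \emph{$N$-equal} if they are equal or both at least
$N$. By induction on $k$ we find $N(k,p)$, for all $p\geq 0$, with the following
property. Let $\bar a$ and $\bar b$ be $p$-tuples in $\calL(S_m)$ and
$\calL(S_{m'})$. Suppose that for every $\equiv_k$-class $\tau$ of $p$-tuples in
$\cD$, the number of arms on which the trace of $\bar a$ lies in $\tau$ is
$N(k,p)$-equal to the corresponding number for $\bar b$. Then
$(\calL(S_m),\bar a)\equiv_k(\calL(S_{m'}),\bar b)$. The lemma is the case
$p=0$.

An equation holds if and only if it holds on each arm, so $N(0,p)=1$ works. For
the inductive step let $N=N(k,p+1)$, let $s$ be the number of $\equiv_k$-classes
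of $(p+1)$-tuples in $\cD$, and put $N(k+1,p)=sN$. Fix $\bar a$ and $\bar b$
satisfying the assumption for $k+1$. By symmetry it suffices to find a response
$d$ to a given $c\in\calL(S_m)$.

Consider the arms of a fixed $\equiv_{k+1}$-class $\tau$. Sort those of $S_m$
according to the $\equiv_k$-class $\sigma$ of the trace of $(\bar a,c)$. Each
$\sigma$ that occurs can be realized, by a suitable choice of the trace of $d$,
on any arm of $S_{m'}$ of class $\tau$. If the two stars have equally many arms
of class $\tau$, realize each $\sigma$ the same number of times. Otherwise both
have at least $sN$ such arms, and some $\sigma_0$ occurs at least $N$ times.
Realize each of the other classes as many times as it occurs, but no more than
$N$ times, and realize $\sigma_0$ on the remaining arms. At least $N$ arms
remain.

All the chosen traces contain the centre if $c$ does, and none contains it
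otherwise. They are therefore the traces of a single $d\in\calL(S_{m'})$. Adding
over $\tau$, we see that the numbers of arms of each class $\sigma$ in the two
stars are $N$-equal, and the inductive hypothesis applies.
\end{proof}

The point of the next lemma is that $L(k)$ depends neither on $j$ nor on the
parameters.

\begin{lemma}\label{L.pump}
For every $k$ there is $L(k)$ with the following property. For all $j$ and all
$c\in\cD$ there is $c'\in\cD_{j+L(k)}$ such that
$(\cD,\bar a,c)\equiv_k(\cD,\bar a,c')$ for every finite tuple $\bar a$ in
$\cD_j$.
\end{lemma}

\begin{proof}
Fix $j$. For $x\in\cD$ and a cell $J$ of level $j$, let $x_J\in\cD$ be the image
of $x\cap J$ under the increasing affine bijection from $J$ to $[0,1]$. We first
check that
\begin{equation}\label{Eq.comp}
(\cD,\bar x_J)\equiv_k(\cD,\bar y_J)\text{ for all }J
\quad\text{implies}\quad(\cD,\bar x)\equiv_k(\cD,\bar y).
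\end{equation}
For $k=0$ this holds because equations can be checked cell by cell. For the
inductive step, respond to a move $c$ by choosing a response $d_J$ to $c_J$ in
each cell. Since $d_J$ contains the same endpoints as $c_J$, the responses in
adjacent cells agree at the common point. Hence they are the traces of one
element of $\cD$, and this is the required response.

Now choose $L(k)$ so that each of the finitely many $\equiv_k$-classes of
elements of $\cD$ meets $\cD_{L(k)}$. Given $c$, choose $c'_J\in\cD_{L(k)}$ with
$(\cD,c_J)\equiv_k(\cD,c'_J)$ for every $J$. As before, these are the traces of
some $c'\in\cD_{j+L(k)}$. If $a\in\cD_j$, then $a_J$ is one of $\emptyset$,
$\{0\}$, $\{1\}$, $\{0,1\}$, and $[0,1]$, so it is the value of a term without
variables. Thus $(\cD,\bar a_J,c_J)\equiv_k(\cD,\bar a_J,c'_J)$ for every tuple
$\bar a$ in $\cD_j$, and \eqref{Eq.comp} completes the proof.
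\end{proof}

\section{The transfer principle}\label{S.Transfer}

Throughout this section $(Z_n,\calL_n)$ and $(Z'_n,\calL'_n)$ are two sequences
of pieces with $r$ marked points. The arguments are relatives of those in
\cite{DoHa}, \cite{Gha}, and \cite{Fa:Between}. We need more than an isomorphism
between the reduced products, and we give the details.

\begin{definition}
Families $(a^i)_{i\in I}$ in $\prod_n\calL_n$ and $(b^i)_{i\in I}$ in
$\prod_n\calL'_n$ \emph{match} if for every finite $s\subseteq I$ and every $k$
we have
\[
(\calL_n,(a^i_n)_{i\in s})\equiv_k(\calL'_n,(b^i_n)_{i\in s})
\quad\text{for almost all }n.
\]
The two sequences of pieces are \emph{asymptotically equivalent} if the empty
families match. A set $P\subseteq\prod_n\calL_n$ is \emph{rich} if it is closed
under changes of finitely many coordinates, and for every countable (possibly
empty) family $\bar a$ in $P$ and every $c\in\prod_n\calL_n$ there is $c'\in P$
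such that $(\bar a,c)$ and $(\bar a,c')$ match.
\end{definition}

Matching is transitive, and the full product is rich. Richness is the version of
the Tarski--Vaught test appropriate to this setting, and the following is the
appropriate version of countable saturation.

\begin{lemma}\label{L.extension}
If countable families $\bar a$ and $\bar b$ match and $c\in\prod_n\calL_n$, then
there is $d\in\prod_n\calL'_n$ such that $(\bar a,c)$ and $(\bar b,d)$ match.
\end{lemma}

\begin{proof}
Write the index-set as an increasing union of finite sets $s_k$. For almost all
$n$ there is a largest $k(n)\leq n$ such that
\[
(\calL_n,(a^i_n)_{i\in s_{k(n)}})\equiv_{k(n)+1}
(\calL'_n,(b^i_n)_{i\in s_{k(n)}}),
\]
and $k(n)\to\infty$. For these $n$ let $d_n$ be a response to $c_n$, so that the
extended tuples are $\equiv_{k(n)}$-equivalent. Choose the remaining $d_n$
arbitrarily.
\end{proof}

\begin{prop}\label{P.bandf}
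Assume CH. If the two sequences are asymptotically equivalent and
$P\subseteq\prod_n\calL_n$ and $P'\subseteq\prod_n\calL'_n$ are rich, then there
are matching families $(a^\xi)_{\xi<\omega_1}$ and $(b^\xi)_{\xi<\omega_1}$ that
enumerate $P$ and $P'$, with repetitions allowed.
\end{prop}

\begin{proof}
Both sets have cardinality at most $2^{\aleph_0}=\aleph_1$. We define $a^\xi$
and $b^\xi$ by recursion, keeping the families defined so far matched. Since
matching is a condition on finite subfamilies, it persists at limit stages. At
an even stage let $a^\xi$ be the next element of $P$ in a fixed enumeration of
length $\omega_1$. Lemma~\ref{L.extension} gives a partner for it in
$\prod_n\calL'_n$, and since $P'$ is rich this partner can be replaced with some
$b^\xi\in P'$. At odd stages reverse the roles of $P$ and $P'$.
\end{proof}

If $W$ is a frame and $P\subseteq\prod_n\calL_n$, call a closed set
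$F\subseteq W[Z_n]$ \emph{$P$-admissible} if $(F\cap Z_n)_n\in P$.

\begin{theorem}\label{T.transfer}
With the assumptions of Proposition~\ref{P.bandf}, let $W$ be any frame. There
are families $(F_i)_{i\in I}$ and $(F'_i)_{i\in I}$, enumerating the
$P$-admissible subsets of $W[Z_n]$ and the $P'$-admissible subsets of $W[Z'_n]$,
such that for every finite $s\subseteq I$ the set $\bigcap_{i\in s}F_i$ is
compact if and only if $\bigcap_{i\in s}F'_i$ is compact.
\end{theorem}

\begin{proof}
Take $a^\xi$ and $b^\xi$ as in Proposition~\ref{P.bandf}. Let $I$ be the set of
all triples $i=(\xi,F,F')$ such that $F$ is $P$-admissible, $F'$ is
$P'$-admissible, $F\cap W=F'\cap W$, and for almost all $n$ we have
$F\cap Z_n=a^\xi_n$ and $F'\cap Z'_n=b^\xi_n$. For such $i$ put $F_i=F$ and
$F'_i=F'$.

Suppose $F$ is $P$-admissible, and fix $\xi$ such that $a^\xi=(F\cap Z_n)_n$.
For almost all $n$, the marked points that belong to $b^\xi_n$ are exactly those
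that are identified with points of $F\cap W$. For these $n$ let $b_n=b^\xi_n$.
For each of the others let $b_n$ be the finite set of those marked points of
$Z'_n$ that are identified with points of $F\cap W$. Then
$F'=(F\cap W)\cup\bigcup_nb_n$ is closed, $F'\cap W=F\cap W$, and
$F'\cap Z'_n=b_n$ for all $n$. Therefore $(\xi,F,F')\in I$. By symmetry, every
$P'$-admissible set occurs as well.

For a finite $s\subseteq I$, the sets $\bigcap_{i\in s}F_i$ and
$\bigcap_{i\in s}F'_i$ have the same trace on $W$. Since the families match, for
almost all $n$ the first one misses $Z_n$ if and only if the second one misses
$Z'_n$. The conclusion follows by the description of compact sets in
\S\ref{S.Frames}.
\end{proof}

\begin{lemma}\label{L.base}
If $X=W[Z_n]$ and $P=\prod_n\calL_n$, then the sets $F^*$, for $P$-admissible
$F$, form a base of $X^*$.
\end{lemma}

\begin{proof}
Let $C\subseteq X^*$ be closed and $x\in X^*\setminus C$. Choose a continuous
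$f\colon\beta X\to[0,1]$ that vanishes on $C$ and has $f(x)=1$. Let $E_0$ and
$E_1$ be the subsets of $X$ on which $f\leq1/3$ and $f\geq2/3$, respectively.
Choose $a_n\in\calL_n$ that includes $E_0\cap Z_n$ and contains neither a point
of $E_1$ nor a marked point outside $E_0$. Then $F=(E_0\cap W)\cup\bigcup_na_n$
is admissible, it includes $E_0$, and it misses $E_1$. Hence $C\subseteq F^*$
and $x\notin F^*$.
\end{proof}

Theorem~\ref{T.transfer} applied to the full products, together with
Lemmas~\ref{L.base} and~\ref{L.Wallman}, gives the following.

\begin{corollary}\label{C.transfer}
Assume CH. If $(Z_n)$ and $(Z'_n)$ are asymptotically equivalent, then
$W[Z_n]^*\cong W[Z'_n]^*$ for every frame $W$. \qed
\end{corollary}

\section{Proofs of Theorems \ref{T.trees}, \ref{T.graphs}, and \ref{T.Higson}}
\label{S.Proofs}

\subsection{Trees}

\begin{proof}[Proof of Theorem~\ref{T.trees}]
Consider $\bbH$ as a frame with $r=1$ and $w_{n,1}=n$. Then
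$T_u=\bbH[S_{u(n)}]$ and $T_v=\bbH[S_{v(n)}]$. By Lemma~\ref{L.stars} the two
sequences of stars are asymptotically equivalent, and (1) follows by
Corollary~\ref{C.transfer}.

If $u(n)=v(n+c)$ for all large $n$, then the trees become homeomorphic after
removing relatively compact open sets, and so their remainders are homeomorphic.
Conversely, assume $\FA$ and $T_u^*\cong T_v^*$, and let $h$ be as in
Theorem~\ref{T.Vignati}. The branch points of $T_u$ are the positive integers,
and the order of $n$ is $u(n)+2$. Hence for all large $n$ the point $h(n)$ is a
positive integer with $v(h(n))=u(n)$. For large $n$ the arc $h([n,n+1])$ has no
branch points in its interior, and therefore $|h(n+1)-h(n)|=1$. Since $h$ is
injective and $h(n)\to\infty$, the difference $h(n)-n$ is eventually constant.
\end{proof}

\subsection{Graphs}
We need a continuum that has the theory of an arc but is not locally connected.
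Such continua were found by Gurevi\v c \cite{Gur}. We include a construction
that keeps track of the marked points.

\begin{lemma}\label{L.wild}
There is a connected piece $(Z,\cE)$ with two marked points such that $\cE$ is
elementarily equivalent to $\cD$, and some open subset of $Z$ that contains
neither marked point is not locally connected.
\end{lemma}

\begin{proof}
Add constants $f$ and $g$ to the language. Extend the theory of $\cD$ by saying
that $f\cap g=\emptyset$, that $g$ contains both marked points, and for each
$m\geq 1$ that
\begin{itemize}
\item[$(*_m)$] there are $h_1,\dots,h_m$ that cover the space and satisfy
$h_i\cap f\neq\emptyset$ for all $i$ and $h_i\cap h_{i'}\subseteq g$ for
$i\neq i'$.
\end{itemize}
Every finite part of this theory holds in $\cD$ when $g$ is the set of endpoints
and $f$ is the set of midpoints of the cells of a sufficiently high level. Let
$\cE$ be a countable model.

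By Wallman's theorem \cite{Wal}, a bounded distributive lattice that is
disjunctive and normal\footnote{Disjunctive: if $a\not\leq b$, then some nonzero
$c\leq a$ is disjoint from $b$. Normal: if $a$ and $b$ are disjoint, then there
are $c$ and $d$ whose join is $1$, with $c$ disjoint from $b$ and $d$ disjoint
from $a$.} is isomorphic to a lattice of sets that forms a base of a compact
Hausdorff space. These properties are first-order and they hold in $\cD$. So we
may identify $\cE$ with a base of a compact space $Z$, which is metrizable since
$\cE$ is countable. Every clopen subset of $Z$ belongs to $\cE$, and $\cE$ has
no nontrivial complemented elements. Hence $Z$ is connected. The two constants
for the marked points are distinct atoms, and atoms of $\cE$ are singletons.

Suppose that $Z\setminus g$ is locally connected. Then the compact set $f$ is
covered by finitely many connected subsets of $Z\setminus g$, say by fewer than
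$m$. The sets $h_i\setminus g$ given by $(*_m)$ partition $Z\setminus g$ into
$m$ relatively clopen sets, each of which meets $f$. This is a contradiction.
\end{proof}

The lattice $\cE$ can be obtained by running the Henkin construction along a
fixed enumeration of the sentences. Thus the choice of $Z$ does not depend on
the model of set theory.

\begin{proof}[Proof of Theorem~\ref{T.graphs}]
Write $G=W[Z_n]$ as in \S\ref{S.Frames}, and let $X$ be obtained from the same
frame by using a copy of the piece $Z$ of Lemma~\ref{L.wild} in place of every
edge. Since $G$ and $Z$ are connected, so is $X$. By
Corollary~\ref{C.transfer}, CH implies $X^*\cong G^*$.

Outside every compact subset of $X$ there is an open set that is not locally
connected, while all open subsets of $G$ are locally connected. Therefore there
is no $h$ as in Theorem~\ref{T.Vignati}, and $\FA$ implies $X^*\not\cong G^*$.
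\end{proof}

\subsection{Higson coronas}\label{S.Higson}
A bounded continuous function on a proper metric space $G$ is \emph{slowly
oscillating} if for every $R$ its oscillation on the ball of radius $R$ around
$t$ tends to $0$ as $t\to\infty$. The compactification determined by these
functions is the Higson compactification, and its remainder is $\nu G$. For a
closed $F\subseteq G$, let $\nu F$ be the intersection of $\nu G$ with the
closure of $F$.

\begin{proof}[Proof of Theorem~\ref{T.Higson}]
Write $G=W[Z_n]$, with the $n$-th edge $Z_n$, of length $\ell_n$, identified
with $[0,1]$ by an affine map. Call $j\in\bbN^\bbN$ \emph{coarse} if
$2^{-j(n)}\ell_n\to\infty$. Let $P=\cD^\bbN$, and let $P'$ be the union of the
sets $\prod_n\cD_{j(n)}$ over all coarse $j$. A coarse $j$ determines a
subdivision of $G$ whose cells have lengths tending to infinity, and the
$P'$-admissible sets are exactly the subcomplexes of such subdivisions. We prove
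three assertions.

\emph{The set $P'$ is rich.} It is clearly closed under finite changes. Fix a
countable family $\bar a$ in $P'$ and $c\in P$. The maximum of finitely many
coarse functions is coarse, and a diagonalization shows that any countably many
are eventually dominated by a single one. Hence there is a coarse $j$ such that
each member $a$ of $\bar a$ satisfies $a_n\in\cD_{j(n)}$ for almost all $n$.
Choose $k(n)\to\infty$ so slowly that $n\mapsto j(n)+L(k(n))$ is still coarse.
Let $c'_n$ be given by Lemma~\ref{L.pump} applied to $k(n)$, $j(n)$, and $c_n$.
Then $c'\in P'$, and $(\bar a,c)$ matches $(\bar a,c')$.

\emph{The sets $\nu F$, for $P'$-admissible $F$, form a base of $\nu G$.} Let
$C\subseteq\nu G$ be closed and $x\in\nu G\setminus C$. Choose a real slowly
oscillating $f$ whose extension vanishes on $C$ and equals $1$ at $x$. If
$R_n\to\infty$ slowly enough, then the supremum of the oscillations of $f$ on
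subintervals of $Z_n$ of length at most $R_n$ tends to $0$. There is therefore a
coarse $j$ such that the oscillation of $f$ is less than $1/3$ on almost all
cells of the corresponding subdivision. Let $F$ be the union of the cells on
which $f$ takes a value $\leq1/3$. Then $C\subseteq\nu F$ and $x\notin\nu F$.

\emph{If $F_1,\dots,F_m$ are $P'$-admissible, then $\bigcap_i\nu F_i=\emptyset$
if and only if $\bigcap_iF_i$ is compact.} The direct implication is clear.
Suppose that $\bigcap_iF_i$ is compact. We may assume that every $F_i$ is
nonempty, and we claim that $\rho(t)=\sum_id(t,F_i)$ tends to infinity. All
$F_i$ are subcomplexes of one coarse subdivision. Fix $R$, and let $t$ be so far
out that the closed ball $B$ of radius $R$ around $t$ misses $\bigcap_iF_i$ and
meets only cells longer than $2R$. Then $B$ contains at most one vertex of the
subdivision. If it contains none, then it lies in an open cell, and every
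subcomplex that meets $B$ includes $B$. If it contains one, then it lies in the
open star of this vertex, and every subcomplex that meets $B$ contains the
vertex. In either case some $F_i$ misses $B$, and $\rho(t)\geq R$. This proves
the claim. The functions $d(\cdot,F_i)/(1+\rho)$ are therefore slowly
oscillating. The $i$-th of them vanishes on $\nu F_i$, and their sum is equal to
$1$ on $\nu G$. Hence $\bigcap_i\nu F_i=\emptyset$.

Now apply Theorem~\ref{T.transfer}, with the edges of $G$ as both sequences of
pieces. By Lemma~\ref{L.base} and the last two assertions, the families
$(F_i^*)_{i\in I}$ and $(\nu F'_i)_{i\in I}$ satisfy the assumptions of
Lemma~\ref{L.Wallman}. Thus $G^*\cong\nu G$. For $\bbH$ and $\bbR$, place the
vertices at the points $n^2$ and $\pm n^2$, respectively.
\end{proof}

\section{Applications to \cstar-algebras}\label{S.Cstar}

Given $X$, fix a countable set $\Omega$ and a map $q\colon\Omega\to X$ with
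dense range, all of whose nonempty fibres are infinite. Identify $f\in C_b(X)$
with the operator of multiplication by $f\circ q$ on $\ell_2(\Omega)$. This
representation is faithful, and its range contains no nonzero compact operators.
Let $A_X=\cK+C_0(X)$. Since $A_X$ includes $\cK$, it acts irreducibly, and
$M(A_X)$ is its idealizer in $\cB(\ell_2(\Omega))$. In particular
$C_b(X)\subseteq M(A_X)$, and this inclusion induces a unital $^*$-homomorphism
$\sigma\colon C(X^*)\to Q(A_X)$.

Call $S\subseteq\Omega$ \emph{thin} if $S\cap q^{-1}(K)$ is finite for every
compact $K\subseteq X$. If $S$ is thin, then the projection $1_S$ onto
$\ell_2(S)$ satisfies $1_SA_X\subseteq\cK$. Hence
$\cB(\ell_2(S))\subseteq M(A_X)$. The image $p_S$ of $1_S$ in the corona
commutes with the range of $\sigma$, and $p_SQ(A_X)p_S$ is the Calkin algebra of
$\ell_2(S)$.

\begin{lemma}\label{L.split}
There is a $^*$-homomorphism $\pi\colon Q(A_X)\to C(X^*)$ such that
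$\pi\circ\sigma=\id$ and $\ker(\pi)$ is the closure of the union of the corners
$p_SQ(A_X)p_S$, for thin $S$. The characters of $Q(A_X)$ are exactly the
compositions of $\pi$ with the characters of $C(X^*)$.
\end{lemma}

\begin{proof}
The quotient map $A_X\to C_0(X)$ extends to a $^*$-homomorphism
$M(A_X)\to C_b(X)$ which is the identity on $C_b(X)$. It induces $\pi$, and
$\ker(\pi)$ is the image of
\[
J=\{T\in\cB(\ell_2(\Omega)):Tf\text{ and }fT\text{ are compact for all }
f\in C_0(X)\}.
\]
We have $\cB(\ell_2(S))\subseteq J$ for every thin $S$. Conversely, fix $T\in J$
and $\e>0$. Let $\emptyset=K_0\subseteq K_1\subseteq\cdots$ be compact sets
whose interiors cover $X$, and let $\Omega_n=q^{-1}(K_{n+1}\setminus K_n)$. The
operators $T1_{\Omega_n}$ and $1_{\Omega_n}T$ are compact. So there is a finite
$S_n\subseteq\Omega_n$ such that $T1_{\Omega_n\setminus S_n}$ and
$1_{\Omega_n\setminus S_n}T$ have norm less than $2^{-n}\e$. Then
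$S=\bigcup_nS_n$ is thin and $\|T-1_ST1_S\|\leq4\e$.

The last assertion holds because the Calkin algebra has no characters.
\end{proof}

The plan is to lift a given isomorphism between the quotients in
Lemma~\ref{L.split} by means of a coherent family of partial isometries.
Constructions of length $\omega_1$ of this type were used to obtain outer
automorphisms in \cite{PhWe} and \cite{CoFa}.

Assume CH and fix an isomorphism $\Psi\colon C(X^*)\to C(Y^*)$. Primes denote
the objects associated with $Y$. Enumerate $C(X^*)$ as $\dot f_\xi$, for
$\xi<\omega_1$, and choose lifts $f_\xi\in C_b(X)$ of $\dot f_\xi$ and
$f'_\xi\in C_b(Y)$ of $\Psi(\dot f_\xi)$. A partial injection $g$ from $\Omega$
to $\Omega'$ \emph{respects $\xi$} on a subset $S$ of its domain if the function
\[
\Delta_\xi(g,t)=|f_\xi(q(t))-f'_\xi(q'(g(t)))|,\qquad t\in S,
\]
belongs to $c_0(S)$. We identify functions with their graphs.

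\begin{lemma}\label{L.coherent}
There are bijections $g_\alpha\colon S_\alpha\to S'_\alpha$ between thin sets,
for $\alpha<\omega_1$, with the following properties.
\begin{enumerate}
\item\label{I.coh} If $\alpha<\beta$ then $g_\alpha\subseteq^*g_\beta$.
\item\label{I.resp} If $\alpha<\beta$ then $g_\beta$ respects $\alpha$ on
$S_\beta\setminus S_\alpha$.
\item\label{I.cof} Every thin subset of $\Omega$ is almost included in some
$S_\alpha$, and every thin subset of $\Omega'$ is almost included in some
$S'_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate the thin sets as $R_\alpha$ and $R'_\alpha$, for $\alpha<\omega_1$.
Fix exhaustions $(K_i)$ and $(K'_i)$ as in the proof of Lemma~\ref{L.split}, and
let $g_0=\emptyset$.

Suppose that $g_\alpha$ is given. The functions $f_\xi$ and $f'_\xi$, for
$\xi\leq\alpha$, are the coordinates of continuous maps $\mathbf f$ and
$\mathbf f'$ from $X$ and $Y$ into a countable product of closed discs. Fix a
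metric $d$ on this product. Since $\Psi$ is an isomorphism, $\mathbf f$ and
$\mathbf f'$ have the same set $\Gamma$ of cluster values at infinity, namely
the joint spectrum of $(\dot f_\xi)_{\xi\leq\alpha}$.

If $R_\alpha\setminus S_\alpha$ is infinite, enumerate it without repetitions as
$(t_j)$. Then $q(t_j)\to\infty$, and so $d(\mathbf f(q(t_j)),\Gamma)\to0$. Since
$q'$ has dense range, there are $y_j\in q'[\Omega']\setminus K'_j$ such that
$d(\mathbf f(q(t_j)),\mathbf f'(y_j))\to0$. The fibre over $y_j$ is infinite and
it has finite intersection with $S'_\alpha$. We can therefore choose distinct
$t'_j\notin S'_\alpha$ with $q'(t'_j)=y_j$. Extend $g_\alpha$ by
$t_j\mapsto t'_j$. The extension is a bijection between thin sets, and it
respects every $\xi\leq\alpha$ on the new part of its domain. Repeat this with
the roles of $X$ and $Y$ reversed, so as to almost include $R'_\alpha$ in the
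range. The resulting $g_{\alpha+1}$ satisfies \eqref{I.coh} and \eqref{I.resp},
and these steps ensure \eqref{I.cof}.

Now let $\lambda$ be a countable limit ordinal. Fix a sequence
$\alpha(1)<\alpha(2)<\cdots$ cofinal in $\lambda$, and an enumeration
$\xi(1),\xi(2),\dots$ of $\lambda$. Choose a cofinite subset $E_i$ of
$S_{\alpha(i)}\setminus\bigcup_{j<i}S_{\alpha(j)}$ such that all $t\in E_i$
satisfy the following.
\begin{enumerate}
\item[(a)] $q(t)\notin K_i$ and $q'(g_{\alpha(i)}(t))\notin K'_i$.
\item[(b)] $g_{\alpha(i)}(t)\notin\bigcup_{j<i}S'_{\alpha(j)}$.
\item[(c)] If $j\leq i$, $\xi(j)<\alpha(i)$, and $t\notin S_{\xi(j)}$, then
$\Delta_{\xi(j)}(g_{\alpha(i)},t)<1/i$.
\end{enumerate}
Each requirement excludes only finitely many $t$. For (a) this is thinness, for
(b) it follows from \eqref{I.coh} and injectivity, and for (c) it follows from
\eqref{I.resp}. Let $g_\lambda$ be the union of the restrictions of
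$g_{\alpha(i)}$ to $E_i$. It is injective by (b), and its domain and range are
thin by (a). We have $S_{\alpha(i)}\subseteq^*\bigcup_{j\leq i}E_j$, and
therefore $g_{\alpha(i)}\subseteq^*g_\lambda$ for every $i$. This gives
\eqref{I.coh}.

To check \eqref{I.resp}, fix $\xi<\lambda$. If $\alpha(i)\leq\xi$ then
$E_i\setminus S_\xi$ is finite, and otherwise $g_\lambda$ respects $\xi$ on
$E_i\setminus S_\xi$ by the inductive hypothesis. By (c), for almost all $i$ we
have $\Delta_\xi(g_\lambda,t)<1/i$ for all $t\in E_i\setminus S_\xi$. Hence
$g_\lambda$ respects $\xi$ on $S_\lambda\setminus S_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.primitive}]
By Lemma~\ref{L.split}, $X^*$ is the space of characters of $Q(A_X)$. This
proves the first assertion.

For the converse assume CH, and take $\Psi$ and $g_\alpha$ as above. Write
$p_\alpha$ for $p_{S_\alpha}$ and $p'_\alpha$ for $p_{S'_\alpha}$. The unitary
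from $\ell_2(S_\alpha)$ onto $\ell_2(S'_\alpha)$ defined by $g_\alpha$ induces
an isomorphism
\[
\theta_\alpha\colon p_\alpha Q(A_X)p_\alpha\to p'_\alpha Q(A_Y)p'_\alpha.
\]
By \eqref{I.coh}, $\theta_\beta$ extends $\theta_\alpha$ if $\alpha<\beta$. Let
$D_\alpha$ be the unital \cstar-algebra generated by
$\{\dot f_\xi:\xi\leq\alpha\}$. We claim that for $\alpha<\beta$ and
$f\in D_\alpha$ we have
\begin{equation}\label{Eq.respect}
\theta_\beta((p_\beta-p_\alpha)\sigma(f))=(p'_\beta-p'_\alpha)\sigma'(\Psi(f)).
\end{equation}
Both sides are $^*$-homomorphisms in $f$ and they agree at $1$, so it suffices
to consider $f=\dot f_\xi$ with $\xi\leq\alpha$. In this case the two sides are
represented by diagonal operators. Their difference is compact, because
$g_\beta$ respects $\xi$ on
$S_\beta\setminus S_\alpha\subseteq^*S_\beta\setminus S_\xi$ and maps
$S_\beta\setminus S_\alpha$ onto $S'_\beta\setminus S'_\alpha$ modulo a finite
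set.

The map $f\mapsto(1-p_\alpha)\sigma(f)$ is injective, as $\pi$ is its left
inverse, and the same holds for $Y$. Therefore
\[
\Theta_\alpha\bigl(x+(1-p_\alpha)\sigma(f)\bigr)
=\theta_\alpha(x)+(1-p'_\alpha)\sigma'(\Psi(f))
\]
defines an isomorphism between the algebras
\begin{align*}
Q_\alpha&=p_\alpha Q(A_X)p_\alpha\oplus(1-p_\alpha)\sigma[D_\alpha],\\
Q'_\alpha&=p'_\alpha Q(A_Y)p'_\alpha\oplus(1-p'_\alpha)\sigma'[\Psi[D_\alpha]].
\end{align*}
If $\alpha<\beta$, then writing $1-p_\alpha=(p_\beta-p_\alpha)+(1-p_\beta)$ and
using \eqref{Eq.respect} we see that $Q_\alpha\subseteq Q_\beta$ and
$\Theta_\beta$ extends $\Theta_\alpha$. The union of the algebras $Q_\alpha$
includes the range of $\sigma$, and by \eqref{I.cof} it includes every corner
$p_SQ(A_X)p_S$ with $S$ thin. By Lemma~\ref{L.split} this union is dense in
$Q(A_X)$. Likewise $\bigcup_\alpha Q'_\alpha$ is dense in $Q(A_Y)$. Hence
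$\bigcup_\alpha\Theta_\alpha$ extends to an isomorphism $\Theta$ between the
coronas, and it satisfies $\pi'\circ\Theta=\Psi\circ\pi$.

Finally, let $X=\bbN$ and $Y=\bbN\times2^\bbN$. The algebras $A_X$ and $A_Y$ are
extensions of AF algebras by $\cK$, and so they are AF. Under CH we have
$X^*\cong Y^*$ by Parovi\v cenko's theorem, and therefore $Q(A_X)\cong Q(A_Y)$.
Since $X$ is discrete and $Y$ has no isolated points, Theorem~\ref{T.Vignati}
shows that $\FA$ implies $X^*\not\cong Y^*$, and therefore
$Q(A_X)\not\cong Q(A_Y)$.
\end{proof}

\section{Concluding remarks}\label{S.Concluding}

Corollary~\ref{C.transfer} places no restriction on the frame, and so there are
connected examples in every positive dimension. For $d\geq2$, attach $2n$ arcs
to $\bbR^d$ at the point $(n,0,\dots,0)$ to obtain $X$, and attach $2n+1$ arcs
there to obtain $Y$. Under CH the remainders are homeomorphic. Under $\FA$ they
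are not, as one sees by counting the components of small punctured
neighbourhoods of these points.

What our method does require is that each piece be attached along a finite set
of bounded size. This is why $\equiv_k$ has finitely many classes while still
recording how a set meets the frame. In particular, the proof of
Theorem~\ref{T.Higson} says nothing about $\nu\bbR^d$ for $d\geq2$. We have also
not shown that the conclusion of Theorem~\ref{T.Higson} can consistently fail.

Theorem~\ref{T.primitive} does not reach simple algebras. Its proof depends on
the fact that the corners $p_SQ(A_X)p_S$ are Calkin algebras regardless of $X$,
whereas every nonzero corner of a simple algebra determines its Morita
equivalence class. Whether isomorphism between the coronas of two separable
simple \cstar-algebras can be independent from ZFC is not settled here.

\end{document}
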